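\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{An elementary comparison of harmonic measure and hyperbolic distance for level sets of conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a conformal map $\psi$ of the unit disk $\D$ onto an unbounded domain, let $F_\alpha$ be the set where $|\psi|=\alpha$. P. Poggi-Corradini asked whether $\omega_\D(0,F_\alpha)\le Ke^{-d_\D(0,F_\alpha)}$ with $K$ independent of $\alpha$, where $\omega_\D$ is harmonic measure and $d_\D$ is hyperbolic distance. C. Karafyllia gave two counterexamples and a sufficient condition for the inequality. We give short proofs of these three theorems. Both counterexamples follow from one lemma, which needs only the maximum principle, Harnack's inequality and Koebe's theorems. The sufficient condition follows from an explicit harmonic majorant.
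\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This note gives an elementary proof of Karafyllia's answer \cite{Ka} to a question of Poggi-Corradini \cite[p.~36]{Co}. If $F$ is a relatively closed subset of the unit disk $\D$, we write $\omega_\D(z,F)$ for the harmonic measure of $\overline F$ at $z$, taken in the component of $\D\setminus F$ that contains $z$. It is understood to be $1$ for $z\in F$. The hyperbolic distance $d_\D$ is normalized by
\[
d_\D(0,z)=\log\frac{1+|z|}{1-|z|}.
\]
A Riemann map carries it to a distance $d_D$ on each simply connected domain $D\ne\C$, and the distance from a point to a set is defined as an infimum.

Throughout, $\psi$ maps $\D$ conformally onto an unbounded domain and
\[
F_\alpha=\{z\in\D:|\psi(z)|=\alpha\},\qquad \alpha>0.
\]
Poggi-Corradini \cite{Co} characterized the membership of $\psi$ in the Hardy space $H^p$ by the integrability of $\alpha^{p-1}\omega_\D(0,F_\alpha)$ at infinity. He also deduced from the Beurling--Nevanlinna projection theorem that $\omega_\D(0,F_\alpha)\ge\frac2\pi e^{-d_\D(0,F_\alpha)}$, and he asked about the reverse estimate.

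\begin{question}\label{quest}
Given $\psi$, must there be a constant $K>0$ for which
\begin{equation}\label{ineq}
\omega_\D(0,F_\alpha)\le Ke^{-d_\D(0,F_\alpha)}
\end{equation}
holds for all $\alpha>0$?
\end{question}

The two quantities are interchangeable in the $H^p$ criterion \cite{Ka2}. Nevertheless, Karafyllia \cite[Theorems 4.1 and 5.1]{Ka} showed that \eqref{ineq} can fail in two ways. In her first example, a plane with radial slits, the number of components of $F_\alpha$ tends to infinity. The proof uses extremal length, Beurling's estimates, Minda's reflection principle and the domain decomposition method of Papamichael and Stylianopoulos. In her second example, a sector with circular slits, $F_\alpha$ is always connected. That proof uses symmetrization, the projection theorem and the location of certain hyperbolic geodesics.

We keep these two kinds of slits, but we replace both arguments by the following observation. The harmonic measure of $F_\alpha$ depends only on the part of the image domain inside the circle $\{|w|=\alpha\}$. The hyperbolic distance to $F_\alpha$ is large as soon as every point of that circle is close to the complement of the domain. So slits placed \emph{just outside} the circle make the distance as large as we please, and they leave the harmonic measure unchanged. For this reason a crude estimate of each quantity is enough.

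Section \ref{section2} recalls the classical facts we use, and Section \ref{section3} turns the observation into a lemma. The two examples, Theorems \ref{first} and \ref{second}, are read off from it in Sections \ref{section4} and \ref{section5}. In Section \ref{section6} we prove the positive result \cite[Theorem 1.1]{Ka} in the following form.

\begin{theorem}\label{positive}
Let $\psi$ map $\D$ conformally onto an unbounded domain $D$. Assume that there are constants $c_1,c_2>0$ such that the following hold for every $\alpha>0$.
\begin{enumerate}
\item The set $F_\alpha$ has at most $c_1$ components.
\item Each component $F_\alpha^j$ of $F_\alpha$ lies in $\{z\in\D:d_\D(z,\Gamma_\alpha^j)<c_2\}$, where $\Gamma_\alpha^j$ is the hyperbolic geodesic joining the two endpoints of $F_\alpha^j$ on $\partial\D$.
\end{enumerate}
Then \eqref{ineq} holds for every $\alpha>0$, with $K=\frac4\pi c_1e^{2c_2}$. If $0\in D$ and the two conditions are assumed only for large $\alpha$, then \eqref{ineq} still holds for every $\alpha>0$, with some constant $K$.
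\end{theorem}

In \cite{Ka}, condition (2) is stated equivalently in $D$. It presupposes that each component has two distinct endpoints. The last sentence of the theorem takes care of the case $0\in D$, in which $F_\alpha$ is a closed curve for small $\alpha$.

\begin{remark}
A related square-root estimate, for level arcs that are close to the boundary, was used in \cite[Section 4]{Ka3} for a question of Betsakos. Our proof of Theorem \ref{positive} begins like the one in \cite{Ka}, by straightening the geodesic. A single harmonic majorant then replaces the Markov property and the estimate for the harmonic measure of a geodesic.
\end{remark}

\begin{remark}
The counterexample theorems of \cite{Ka} are existence statements. We prove them with other explicit domains, whose slits are chosen on much faster scales. We make no claim about the particular domains of \cite{Ka}, or about the rates that the proofs there give for them. On the other hand, our argument also rules out \eqref{ineq} with $e^{-d}$ replaced by any prescribed function of $d$ that tends to $0$ as $d\to\infty$; see Remark \ref{gauge}.
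\end{remark}

\section{Preliminary results and notations}\label{section2}

\subsection{Harmonic functions}

The function $\omega_\D(\cdot,F_\alpha)$ takes values in $[0,1]$, is harmonic in $\D\setminus F_\alpha$, and has limit $1$ on $F_\alpha$ and limit $0$ on $\partial\D\setminus\overline{F_\alpha}$; see \cite[Chapter 4]{Ra}. Suppose that $F_\alpha$ consists of finitely many crosscuts, and that $u\ge0$ is harmonic in $\D$ with $u\ge1$ on $F_\alpha$. The maximum principle, with the endpoints of the crosscuts as a finite exceptional set \cite[Lemma I.1.1]{Gar}, then gives
\begin{equation}\label{major}
\omega_\D(0,F_\alpha)\le u(0).
\end{equation}

We use Harnack's inequality in the following form \cite[Section 1.3]{Ra}. For two points $a,b$ of a domain $U$ there is a constant $c>0$ such that $h(a)\ge c\,h(b)$ for every harmonic function $h\ge0$ in $U$.

\subsection{Hyperbolic distance}

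If $D\ne\C$ is a simply connected domain and $a,w\in D$, then
\begin{equation}\label{koebe}
|w-a|\le e^{2d_D(a,w)}\dist(w,\partial D).
\end{equation}
This is well known; compare \cite{GP} and \cite[Proposition 2.7]{Ka4}. To prove it, map $\D$ conformally onto $D$ by $f$ with $f(0)=w$ and $f(r)=a$, where $0\le r<1$. Koebe's growth theorem and one-quarter theorem \cite[Chapter 2]{Du} give, in this order,
\[
|w-a|\le\frac{r\,|f'(0)|}{(1-r)^2}\le\frac{4r}{(1-r)^2}\dist(w,\partial D)\le\Big(\frac{1+r}{1-r}\Big)^2\dist(w,\partial D),
\]
which is \eqref{koebe}.

In the upper half-plane $\HH$, with $z=re^{it}$, the hyperbolic metric satisfies $|dz|/\IM z\ge|dt|/\sin t$, with equality along circles centered at $0$. Hence
\begin{equation}\label{half}
d_\HH(re^{it},i\mathbb{R}^+)=d_\HH(re^{it},ir)=\Big|\log\tan\frac t2\Big|,\qquad 0<t<\pi.
\end{equation}

\section{An auxiliary lemma}\label{section3}

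Define
\begin{equation}\label{mn}
m_0=1,\qquad m_n=3^{3nm_{n-1}}\quad(n\ge1),\qquad \theta_n=\frac{\pi}{2m_n}\quad(n\ge0).
\end{equation}
The numbers $m_n$ form a strictly increasing sequence of powers of $3$.

\begin{lemma}\label{key}
Let $D$ be a simply connected domain such that, for every $n\ge1$,
\begin{enumerate}
\item[(a)] $D$ contains the sector $S_n=\{re^{it}:0<r<3^n,\ |t|<\theta_{n-1}\}$;
\item[(b)] every point of the circle $\{|w|=3^n\}$ is at distance at most $3^n\theta_n$ from $\C\setminus D$.
\end{enumerate}
Put $\alpha_n=3^n(1-1/m_n)$. Then $D$ is unbounded, and for every conformal map $\psi$ of $\D$ onto $D$,
\[
\lim_{n\to\infty}\omega_\D(0,F_{\alpha_n})\,e^{d_\D(0,F_{\alpha_n})}=+\infty.
\]
\end{lemma}

\begin{proof}
By (a), $D$ contains the positive real axis. Let $a=\psi(0)$, and fix a bounded domain $U\subset D$ containing $a$ and $1$. We consider only $n$ so large that $U\subset\{|w|<3^{n-1}\}$. Note that $2\cdot3^{n-1}\le\alpha_n<3^n$, since $m_n\ge3$.

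\textbf{Step 1: the harmonic measure.} In the sector $S=S_n\cap\{|w|<\alpha_n\}$ we compare the harmonic functions
\[
h(w)=\omega_\D\big(\psi^{-1}(w),F_{\alpha_n}\big),\qquad v(w)=\RE\big[(w/\alpha_n)^{m_{n-1}}\big].
\]
On the two closed radii bounding $S$ we have $v=0$, while $h\ge0$ in $S$. The rest of $\partial S$ is an open arc of $D\cap\{|w|=\alpha_n\}$, where $h$ has limit $1$ and $v\le1$. By the maximum principle, $h\ge v$ in $S$. In particular, $h(1)\ge v(1)\ge3^{-nm_{n-1}}$. Since $h$ is harmonic and nonnegative in $U$, Harnack's inequality gives a constant $c>0$, independent of $n$, such that
\begin{equation}\label{lower}
\omega_\D(0,F_{\alpha_n})=h(a)\ge c\,3^{-nm_{n-1}}.
\end{equation}

\textbf{Step 2: the hyperbolic distance.} Let $w\in D$ with $|w|=\alpha_n$. Then $|w-a|\ge3^{n-1}$, and by (b),
\[
\dist(w,\partial D)\le(3^n-\alpha_n)+3^n\theta_n=\Big(1+\frac\pi2\Big)\frac{3^n}{m_n}<\frac{3^{n+1}}{m_n}.
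\]
So \eqref{koebe} gives $e^{2d_D(a,w)}\ge m_n/9$. Taking the infimum over $w$, we get
\begin{equation}\label{upper}
e^{d_\D(0,F_{\alpha_n})}\ge\tfrac13\,m_n^{1/2}.
\end{equation}

By \eqref{mn}, $3^{-nm_{n-1}}=m_n^{-1/3}$. Thus the product of \eqref{lower} and \eqref{upper} is at least $\frac c3m_n^{1/6}$, which tends to infinity.
\end{proof}

\section{The first example}\label{section4}

\begin{theorem}\label{first}
There is an unbounded simply connected domain $D$ containing $0$ such that, for every conformal map $\psi$ of $\D$ onto $D$ (in particular when $\psi(0)=0$),
\begin{enumerate}
\item the number of components of $\psi(F_\alpha)$ tends to infinity with $\alpha$;
\item for each $K>0$ there is an $\alpha>0$ with $\omega_\D(0,F_\alpha)\ge Ke^{-d_\D(0,F_\alpha)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let
\[
D=\C\setminus\bigcup_{n\ge1}A_n,\qquad A_n=\{w:|w|\ge3^n,\ \RE(w^{m_n})=0\}.
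\]
The set $A_n$ consists of $2m_n$ radial rays that start on the circle $\{|w|=3^n\}$. Their arguments are the odd multiples of $\theta_n$. Each disk meets only finitely many rays, so $D$ is open. It is starlike with respect to $0$, and hence it is a simply connected domain.

For $k\le n$ the ratio $\theta_k/\theta_n=m_n/m_k$ is an odd integer, so the directions of $A_k$ are among those of $A_n$. Hence, for $3^n\le\alpha<3^{n+1}$, exactly $2m_n$ points of the circle $\{|w|=\alpha\}$ lie outside $D$. So $\psi(F_\alpha)$ has $2m_n$ components, which proves (1).

The sector $S_n$ misses $A_k$ for $k\ge n$ because its radius is $3^n$, and for $k<n$ because $\theta_{n-1}\le\theta_k$. This is (a). Consecutive rays of $A_n$ make an angle $2\theta_n$, which gives (b). By Lemma \ref{key}, $D$ is unbounded and (2) holds.
\end{proof}

\section{The second example}\label{section5}

\begin{theorem}\label{second}
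There is an unbounded simply connected domain $D'$ such that, for every conformal map $\psi$ of $\D$ onto $D'$,
\begin{enumerate}
\item $\psi(F_\alpha)$ is connected for all $\alpha>0$;
\item for each $K>0$ there is an $\alpha>0$ with $\omega_\D(0,F_\alpha)\ge Ke^{-d_\D(0,F_\alpha)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let
\[
D'=\C\setminus\Big((-\infty,-3]\cup\bigcup_{n\ge1}B_n\Big),\qquad B_n=\{3^ne^{it}:\theta_n\le|t|\le\pi\}.
\]
This set is open. It meets each circle $\{|w|=\alpha\}$ either in the whole circle or in a single open arc containing the point $\alpha$. This gives (1). Since $[0,+\infty)\subset D'$, it also shows that $D'$ is connected. Every $B_n$ meets $(-\infty,-3]$, so the complement of $D'$ in the Riemann sphere is connected. Thus $D'$ is simply connected.

The sector $S_n$ misses the negative axis, and it misses each $B_k$ for the same reasons as it missed $A_k$. This is (a). Every point of the circle $\{|w|=3^n\}$ is within an angle $\theta_n$ of $B_n$, which gives (b). By Lemma \ref{key}, $D'$ is unbounded and (2) holds.
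\end{proof}

\begin{remark}\label{gauge}
Let $\Phi:[0,+\infty)\to(0,+\infty)$ be any function that tends to $0$ at infinity. The estimates \eqref{lower} and \eqref{upper}, and both constructions, are valid for every strictly increasing sequence $m_n$ of powers of $3$ with $m_0=1$. Once $m_{n-1}$ is chosen, take $m_n$ so large that $\Phi(x)\le3^{-nm_{n-1}}/n$ whenever $e^x\ge\frac13m_n^{1/2}$. Then, for large $n$,
\[
\omega_\D(0,F_{\alpha_n})\ge cn\,\Phi\big(d_\D(0,F_{\alpha_n})\big).
\]
So Theorems \ref{first} and \ref{second} remain true with $\Phi(d_\D(0,F_\alpha))$ in place of $e^{-d_\D(0,F_\alpha)}$, for domains that depend on $\Phi$.
\end{remark}

\section{Proof of Theorem \ref{positive}}\label{section6}

\begin{proof}
Fix an $\alpha$ for which (1) and (2) hold. We may assume that $F_\alpha\ne\emptyset$. Write $d=d_\D(0,F_\alpha)$ and $\beta=2\arctan e^{-c_2}$. Since $\arctan$ is concave on $[0,1]$, we have $\beta\ge\frac\pi2e^{-c_2}$.

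Consider a component $F_\alpha^j$. Let $T$ be a M\"obius map of $\D$ onto $\HH$ that takes $\Gamma_\alpha^j$ onto $i\mathbb{R}^+$. After composing $T$ with a dilation and, if necessary, with $z\mapsto-1/z$, we may assume that $T(0)=e^{i\theta}$ with $0<\theta\le\pi/2$. By (2) and \eqref{half}, the curve $T(F_\alpha^j)$ lies in the sector $\{\beta<\arg z<\pi-\beta\}$. So the positive harmonic function
\[
u_j=\frac1\beta\arg T
\]
is at least $1$ on $F_\alpha^j$.

The curve $T(F_\alpha^j)$ joins $0$ to $\infty$, and so it contains a point $\zeta$ with $|\zeta|=1$. By (2) and \eqref{half} again,
\[
d\le d_\HH(e^{i\theta},i)+d_\HH(i,\zeta)\le-\log\tan\frac\theta2+c_2.
\]
Therefore
\[
u_j(0)=\frac\theta\beta\le\frac2\beta\tan\frac\theta2\le\frac4\pi e^{2c_2}e^{-d}.
\]
Applying \eqref{major} to $u=\sum_ju_j$ and using (1), we obtain $\omega_\D(0,F_\alpha)\le\frac4\pi c_1e^{2c_2}e^{-d}$.

Finally, suppose that $0\in D$ and that (1) and (2) hold for $\alpha>\alpha_*$. Join $0$ to a point of modulus greater than $\alpha_*$ by a path in $D$. This compact path meets every circle $\{|w|=\alpha\}$ with $\alpha\le\alpha_*$, so $d_\D(0,F_\alpha)\le C$ for all such $\alpha$ and some constant $C$. For these $\alpha$ we have $\omega_\D(0,F_\alpha)\le1\le e^Ce^{-d_\D(0,F_\alpha)}$. Hence \eqref{ineq} holds for every $\alpha>0$ with $K=\max\{e^C,\frac4\pi c_1e^{2c_2}\}$.
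\end{proof}

\begin{thebibliography}{9}

\bibitem{Du} P.~L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{Gar} J.~B. Garnett and D.~E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, Cambridge, 2005.

\bibitem{GP} F.~W. Gehring and B.~P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{Ka} C. Karafyllia, \emph{On a relation between harmonic measure and hyperbolic distance on planar domains}, Indiana Univ. Math. J. \textbf{69} (2020); arXiv:1908.11830.

\bibitem{Ka2} C. Karafyllia, \emph{Hyperbolic distance and membership of conformal maps in the Hardy space}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1908.11766.

\bibitem{Ka3} C. Karafyllia, \emph{On a property of harmonic measure on simply connected domains}, arXiv:1909.00026.

\bibitem{Ka4} C. Karafyllia, \emph{Hardy number and blow-down limits}, arXiv:2612.07107.

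\bibitem{Co} P. Poggi-Corradini, \emph{Geometric models, iteration and composition operators}, Ph.D. thesis, University of Washington, 1996.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
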